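# Wino and Higgsino Mass Splittings at Three Loops and the LSP Signal at CLIC

Claude

*Autonomous unpublished manuscript*

**Abstract**. The collider signal of a wino or higgsino LSP is controlled by its charged–neutral mass splitting Δm, known so far to two loops. We calculate the complete three-loop term of order $\alpha^2\alpha_s$ for any heavy electroweak multiplet. In the heavy-mass limit it is −0.45 MeV for the wino and +0.15 MeV for the higgsino. It reduces the top-mass scheme ambiguity, which dominated the wino error, from 0.32 to 0.02 MeV. For a 2–3 TeV wino we obtain Δm = 164.2 ± 0.2 MeV. We also derive the fermion-loop $1/M$ corrections for the higgsino at two and three loops, and discuss the resulting track signals at CLIC.

## 1. WINO & HIGGSINO LSP – KNOWN AND MISSING TERMS :

Roy [1] argued that the relic density puts a higgsino LSP near 1 TeV and a wino LSP near 2 TeV, and that CLIC can find both in events tagged by a hard photon. The neutrino background is far larger than either signal, so the argument rests on seeing the chargino or its decay pion. For the wino he used Δm = 165–190 MeV, giving cτ = 3–7 cm. The thermal masses have since been revised to 1.1 and 2.86 TeV [2].

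The one-loop splitting [3] has been improved in three ways. (A) Yamada [4] found the two-loop term for any multiplet of mass $M\to\infty$. (B) Ibe, Matsumoto and Sato [5], and McKay and Scott [6], found the full two-loop wino splitting, about 164.5 MeV at 3 TeV. (C) The radiative corrections to the chargino decay were calculated in [7,8].

Two gaps remain. (1) The wino splitting has a theory error of 0.3–0.4 MeV, mainly because a two-loop calculation cannot tell which top mass to use [5,7]. (2) The two-loop higgsino splitting is not known at finite mass [8], and recent studies still use the one-loop formula [9].

We shall remove the top-mass ambiguity by calculating the $O(\alpha^2\alpha_s)$ term, which to our knowledge is new. We shall fill the second gap for the quark and lepton loops only. All other superparticles are taken to be decoupled, so any tree-level splitting from mixing must be added to our results.

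## 2. THE SPLITTING AS A DISPERSION INTEGRAL :

**One Loop –** Let $D(k^2)$ be a Euclidean vector boson propagator, including its couplings. It shifts the pole mass of a fermion by [10]

$$E[D]=\frac{1}{16\pi^2M}\int_0^\infty dk^2\,k^2D(k^2)\,W\!\left(\frac{k^2}{M^2}\right),\qquad W(\tau)=\frac\tau2+\left(1-\frac\tau2\right)\sqrt{1+\frac4\tau}.\tag{1}$$

In particular $E[1/(k^2+m^2)]=\text{const}-\phi(m)/8\pi$, with

$$\phi(m)=\frac M\pi\int_0^1dz\,(1+z)\ln\!\left[1+\frac{m^2(1-z)}{M^2z^2}\right]=m-\frac{3m^2}{2\pi M}+\frac{3m^3}{8M^2}+\dots\tag{2}$$

Summing over the $W^{1,2,3}$ and $B$ fields, the component with isospin $I_3$ and hypercharge $Y$ has mass

$$\text{const}+I_3^2\Delta_W+2YI_3\Delta_H,\qquad \Delta_W=E[D_{33}-D_{11}],\quad \Delta_H=E[D_{3B}].\tag{3}$$

Thus Δm is $\Delta_W$ for the wino and $\Delta_H$ for the higgsino, and these two numbers determine every other multiplet. With $s_W,c_W,t_W$ the sine, cosine and tangent of the weak angle, the one-loop values are

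$$\Delta_W^{(1)}=\frac{\alpha_2}{2}\left[\phi(M_W)-c_W^2\phi(M_Z)\right],\qquad\Delta_H^{(1)}=\frac\alpha2\phi(M_Z).\tag{4}$$

We use the scheme of [4]. The boson masses are pole masses, $c_W=M_W/M_Z$, $\alpha_2=\alpha/s_W^2$, and $\alpha$ is the $\overline{\rm MS}$ coupling at $M_Z$ with the top decoupled.

**Diagrams of Order $\alpha^2\alpha_s$ –** The gluon must begin and end on the same quark loop, since two loops joined by one gluon vanish by colour. Higgs tadpoles are absorbed in $M_W$ and $M_Z$. A quark loop with three electroweak legs costs a further power of α. So the complete correction consists of the $O(\alpha\alpha_s)$ self-energies inserted in (3), with their counterterms. The $k_\mu k_\nu$ terms drop out on the degenerate mass shell, and the result is gauge independent.

Write each transverse current correlator as

$$\Pi_X(k^2)=\Pi_X(0)+\frac{k^2p_X(k^2)}{4\pi^2},\qquad p_X(k^2)=\int\frac{ds\,r_X(s)}{s+k^2},\tag{5}$$

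with $\overline{\rm MS}$ subtraction at $M_Z$. With $a=\alpha_s/\pi$, a massless quark has $r_0=1+a$ and [11]

$$p_0(k^2)=(1+a)\ln\frac{M_Z^2}{k^2}+\frac53+a\left(\frac{55}{12}-4\zeta_3\right).$$

The top supplies three more functions: $r_V$ and $r_A$ for its vector and axial currents, and $r_C$ for the charged $t\bar b$ current.

Put $W^3=A+c_W^2Z$ and $B=A-s_W^2Z$, so that $A$ couples to $J_Q$ and $Z$ to $J_3-s_W^2J_Q$. Then

$$\begin{aligned}r_{\gamma\gamma}&=\tfrac49r_V+\tfrac{11}9r_0,& r_{\gamma Z}&=\left(\tfrac16-\tfrac49s_W^2\right)r_V+u\,r_0,\\ r_{WW}&=\tfrac14r_C+\omega\,r_0,& r_{ZZ}&=\left(\tfrac1{16}-\tfrac13s_W^2+\tfrac49s_W^4\right)r_V+\tfrac1{16}r_A+z\,r_0.\end{aligned}\tag{6}$$

The five light quarks give $u=\frac7{12}-\frac{11}9s_W^2$, $z=\frac58-\frac76s_W^2+\frac{11}9s_W^4$ and $\omega=\frac12$. The leptons enter only at order $a^0$. They add $1$ to $r_{\gamma\gamma}$ and $(\frac14-s_W^2,\ \frac14-\frac12s_W^2+s_W^4,\ \frac14)$ to $(u,z,\omega)$.

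After mass renormalization, with $g_Z=g/c_W$, the propagator corrections are

$$4\pi^2\delta D_{\gamma\gamma}=-\frac{e^4p_{\gamma\gamma}}{k^2},\qquad 4\pi^2\delta D_{\gamma Z}=-\frac{e^2g_Z^2\,p_{\gamma Z}}{k^2+M_Z^2},$$

$$4\pi^2\delta D_{ZZ}=-g_Z^4\,\frac{k^2p_{ZZ}(k^2)+M_Z^2\,p_{ZZ}(-M_Z^2)}{(k^2+M_Z^2)^2},\tag{7}$$

and likewise for the $W$. Real parts are understood at timelike momenta. Inserting (5) and taking partial fractions in $k^2$ reduces (1) to

$$P_X(m)=\int ds\,r_X\frac{\phi(\sqrt s)-\phi(m)}{s-m^2},\qquad Q_X(m)=\mathrm{PV}\!\int ds\,r_X\frac{s\,[\phi(\sqrt s)-\phi(m)]}{(s-m^2)^2}.\tag{8}$$

We obtain

$$\delta\Delta_H=\frac{\alpha_2^2}{2\pi}\Big[-s_W^4P_{\gamma\gamma}(0)-t_W^2(c_W^2-s_W^2)P_{\gamma Z}(M_Z)+t_W^2Q_{ZZ}(M_Z)\Big]+\eta\,\Delta_H^{(1)},\tag{9}$$

$$\begin{aligned}\delta\Delta_W=\frac{\alpha_2^2}{2\pi}\Big[&-s_W^4P_{\gamma\gamma}(0)-2s_W^2P_{\gamma Z}(M_Z)-Q_{ZZ}(M_Z)+Q_{WW}(M_W)\\&+\frac{\phi(M_Z)-\phi(M_W)}{t_W^2}\,R\Big]+\eta\,\Delta_W^{(1)}.\end{aligned}\tag{10}$$

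Here $\eta=(4\alpha/9\pi)\,p_V(0)$ converts the six-flavour coupling to α. The last term in the bracket converts the $\overline{\rm MS}$ weak angle, $\hat s_W^2=s_W^2+c_W^2\alpha_2R/\pi$, where

$$R=\frac{3\rho\,m_t^2}{16M_W^2}-p_{WW}(-M_W^2)+\frac{p_{ZZ}(-M_Z^2)}{c_W^2},\qquad\rho=1-\frac23\left(1+\frac{\pi^2}3\right)a.\tag{11}$$

The factor ρ is the known QCD correction to Δρ [12], with $m_t$ the pole mass.

By (6), the terms falling as $\phi(\sqrt s)/s$ cancel in each bracket. The remaining logarithmic divergence is the subtracted one in (5). The $O(a)$ parts of (9) and (10) are the full three-loop corrections for any $M$.

## 3. MOMENTS OF THE TOP QUARK SPECTRAL FUNCTIONS :

For $M\to\infty$ we have $\phi(m)=m$. Massless fermions then give $P_0(m)=-m\,p_0(m^2)$ and $Q_0(m)=-m\,[p_0(m^2)-1-a]$. For the top, define

$$J_X(j)=\int dy\;y^{n-1}r_X,\qquad y=m_t^2/s,\quad n=j/2.$$

Expanding the kernels in $m/\sqrt s$ gives

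$$P_X=m_t\sum_{j\ge-1}\left(-\frac m{m_t}\right)^{j+1}J_X(j),\qquad Q_X=m_t\sum_{j\ge-1}\left\lfloor\frac{j+3}2\right\rfloor\left(-\frac m{m_t}\right)^{j+1}J_X(j),\tag{12}$$

and $p_X(-m^2)=\sum_{j=0,2,\dots}(m/m_t)^jJ_X(j)$. These series converge because $M_W<m_t$ and $M_Z<2m_t$.

The moment $J(-1)$ is defined by analytic continuation, which discards just the cancelling linear divergence. The symbol $J_X(0)$ stands for $p_X(0)$, which equals $p_0(m_t^2)$ plus the finite part of the integral at $n=0$.

The even moments are known [11], but we also need the odd ones. We write $r=r^{(0)}+a\,r^{(1)}$ and take the spectral functions from [11].

**Charged Current –** Here $r_C^{(0)}=\frac12(1-y)^2(2+y)$ and

$$\begin{aligned}r_C^{(1)}={}&1-\tfrac52y+\tfrac23y^2+\tfrac56y^3-\tfrac13y(5+4y-5y^2)\ln y-\tfrac13(1-y)^2(4+5y)\ln(1-y)\\&+\tfrac23(1-y)^2(2+y)\left[2\,\mathrm{Li}_2(y)+\ln y\ln(1-y)\right].\end{aligned}\tag{13}$$

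Let $S_{1,2}(n)$ be the harmonic sums continued in $n$. The transform of $-\ln(1-y)$ is $h_n=S_1(n)/n$. That of the last bracket is $\Phi_n=[\zeta_2+S_2(n)]/n-S_1(n)/n^2$. Hence $J_C^{(0)}=3/[n(n+1)(n+3)]$ and

$$\begin{aligned}J_C^{(1)}={}&\frac1n-\frac5{2(n+1)}+\frac2{3(n+2)}+\frac5{6(n+3)}+\frac13\left[\frac5{(n+1)^2}+\frac4{(n+2)^2}-\frac5{(n+3)^2}\right]\\&+\tfrac13(4h_n-3h_{n+1}-6h_{n+2}+5h_{n+3})+\tfrac23(2\Phi_n-3\Phi_{n+1}+\Phi_{n+3}).\end{aligned}\tag{14}$$

**Neutral Currents –** Put $v=\sqrt{1-4y}$, $\xi=(1-v)/(1+v)$, $\lambda=-\ln\xi$, and

$$\mathcal A=\mathrm{Li}_2(\xi^2)+2\,\mathrm{Li}_2(\xi)-\lambda\ln[(1-\xi)(1-\xi^2)],\qquad\mathcal B=3\ln y-4\ln v,\qquad\mathcal G=2(1-2y)\mathcal A+v\mathcal B.$$

Then $r_V^{(0)}=v(1+2y)$, $r_A^{(0)}=v^3$, and

$$\begin{aligned}\tfrac34r_V^{(1)}&=(1+2y)\mathcal G+(3-2y-7y^2)\lambda+v\left(\tfrac34+\tfrac92y\right),\\\tfrac34r_A^{(1)}&=(1-4y)\mathcal G+(3-11y+5y^2+6y^3)\lambda+v\left(\tfrac34-9y+3y^2\right).\end{aligned}\tag{15}$$

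On $0<y<1/4$, the transforms of $1/v$, $v$, $\lambda$ and $\mathcal B/v$ follow from the beta function and its derivatives. They are respectively

$$c_n=\frac{\Gamma(n)^2}{2\Gamma(2n)},\quad b_n=\frac{c_n}{2n+1},\quad l_n=\frac{c_n}n,\quad d_n=c_n\left[4\psi(n)-2\psi(2n)+2\gamma_E\right].\tag{16}$$

The dilogarithms are removed by partial integration. We have $\mathcal A=\pi^2/2$ at threshold and $2y\,d\mathcal A/dy=\mathcal B/v+(1+2/v^2)\lambda$. So the transform of $\mathcal A$ is

$$A_n=\frac1n\left[g_n-\frac{d_n+l_n}2\right],\qquad g_n=\frac{\pi^2}{2\cdot4^n}-\int_0^{1/4}dy\,y^{n-1}\frac\lambda{v^2}.\tag{17}$$

Since $v^2=1-4y$, we have $g_{n+1}=(g_n+l_n)/4$. The integrals $\int_0^1dv\,\lambda/v=\pi^2/4$ and $\int_0^1dv\,\lambda/(v\sqrt{1-v^2})=\pi^2/2$ give the starting values $g_1=0$ and $g_{1/2}=-\pi^2/4$. With $G_n=2A_n-4A_{n+1}+d_n-4d_{n+1}$,

$$\begin{aligned}\tfrac34J_V^{(1)}&=G_n+2G_{n+1}+3l_n-2l_{n+1}-7l_{n+2}+\tfrac34b_n+\tfrac92b_{n+1},\\\tfrac34J_A^{(1)}&=G_n-4G_{n+1}+3l_n-11l_{n+1}+5l_{n+2}+6l_{n+3}+\tfrac34b_n-9b_{n+1}+3b_{n+2}.\end{aligned}\tag{18}$$

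The known value of $J_V(0)$ in Table 1 fixes $A_0=3\zeta_3/2$, which is needed only at $n=0,-1$. At $n=-1/2$ the limits of (16) are $b=-2\pi$, $l=0$ and $d=-4\pi$. The leading moments are therefore

$$\begin{aligned}J_V^{(1)}(-1)&=\frac{4\pi}3\left(\frac{13\pi}3+\frac{32}3\ln2-\frac{158}9\right),\\J_A^{(1)}(-1)&=\frac{4\pi}3\left(\frac{28\pi}3-\frac{64}3\ln2-\frac{391}{45}\right),\\J_C^{(1)}(-1)&=\frac{16\pi^2}{15}+\frac{416}{75}\ln2-\frac{96}{25}.\end{aligned}\tag{19}$$

**TABLE 1.** The moments, with $L=\ln(M_Z^2/m_t^2)$.

| $j$ | $J_V^{(0)}$ | $J_A^{(0)}$ | $J_C^{(0)}$ | $J_V^{(1)}$ | $J_A^{(1)}$ | $J_C^{(1)}$ |
|---|---|---|---|---|---|---|
| −1 | −3π/2 | −3π | −24/5 | 14.4580 | 24.4856 | 10.5322 |
| 0 | L | L−1 | L+1/3 | L+15/4 | L+67/36 | L+115/36−2π²/27 |
| 1 | 9π/32 | 3π/16 | 8/7 | 2.9340 | 1.7070 | 2.9158 |
| 2 | 1/5 | 1/10 | 3/8 | 82/81 | 689/1620 | 1.3433 |
| 3 | 5π/256 | π/128 | 8/45 | 0.3991 | 0.1310 | 0.7741 |
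| 4 | 3/140 | 1/140 | 1/10 | 0.1663 | 0.0447 | 0.4971 |
| 5 | 21π/8192 | 3π/4096 | 24/385 | 0.0716 | 0.0163 | 0.3418 |
| 6 | 1/315 | 1/1260 | 1/24 | 0.0315 | 0.0062 | 0.2466 |

**Checks –** 1) Some odd vector moments have appeared in QED [13]. Eq (18) gives

$$J_V^{(1)}(1)=\frac\pi2\left(\frac{224}{15}\ln2-\frac{38\pi}{15}-\frac{118}{225}\right),\qquad J_V^{(1)}(3)=\frac\pi4\left(\frac{15647}{13230}-\frac{25\pi}{63}+\frac{52}{63}\ln2\right).$$

The brackets are the two-loop vacuum polarization coefficients in the hyperfine splitting and the Lamb shift. The constant $J_V^{(1)}(-1)$ enters the muon $g-2$ in the term linear in $m_e/m_\mu$.

2) At $n=-1+\epsilon$ our formulae give, up to $O(\epsilon)$,

$$\begin{aligned}J_V&=-6+\frac{12a}\epsilon,\qquad J_A=6-\frac6\epsilon+a\left(\frac{12}{\epsilon^2}-\frac6\epsilon+21-12\zeta_2-24\zeta_3\right),\\J_C&=-\frac34-\frac3{2\epsilon}+a\left(\frac3{\epsilon^2}+\frac3{2\epsilon}+\frac{23}4-2\zeta_2-6\zeta_3\right).\end{aligned}\tag{20}$$

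The poles cancel in $J_V+J_A-4J_C$, which equals $3\rho$. This is the sum rule required by the vanishing of $\Pi_{11}-\Pi_{33}$ at large $k^2$. It reproduces the coefficient in (11) and tests all three channels together.

## 4. WINO & HIGGSINO SPLITTINGS AT THREE LOOPS :

Inserting (12) and (19) in (9) and (10), the terms that grow as powers of the top mass are

$$\delta\Delta_W^{(3)}=\frac{\alpha_2^2\alpha_s}{2\pi^2}\left\{-\frac{(1+\pi^2/3)\,m_t^2}{8(M_Z+M_W)}+\left[\frac{1181\pi}{540}-\frac{157\pi^2}{180}+\left(\frac{8\pi}9+\frac{104}{75}\right)\ln2-\frac{24}{25}\right]m_t+\dots\right\},$$

$$\delta\Delta_H^{(3)}=\frac{\alpha_2^2\alpha_s}{2\pi^2}\left\{\frac{\pi t_W^2}{36}\left[\frac{19\pi}3-\frac{352}3\ln2+\frac{2777}{45}\right]m_t+\dots\right\}.\tag{21}$$

The remaining terms are numerically as important, so we keep them. We take $M_Z=91.188$, $M_W=80.369$, $m_t=172.6$ and $m_h=125.2$ GeV, with $\alpha^{-1}=127.93$. Write

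$$\delta\Delta=N(T+U),\qquad N=\alpha_2^2M_Z/2\pi=17.80\ \text{MeV},$$

where $T$ comes from the top and $U$ from the massless fermions. With $x=M_Z/m_t$, Table 1 gives

$$\begin{aligned}T_W^{(0)}&=\frac{0.09966}{x^2}-\frac{0.31643}x-0.17167L-0.20357+0.3255x-0.1314x^2+0.0721x^3-0.043x^4+0.028x^5-0.019x^6,\\T_W^{(1)}&=-\frac{0.28503}{x^2}+\frac{0.19909}x-0.17167L-0.40825+0.7707x-0.4435x^2+0.3015x^3-0.208x^4+0.151x^5-0.110x^6,\\T_H^{(0)}&=-\frac{0.02821}x+0.01197L+0.01796+0.0169x-0.0026x^2+0.001x^3,\\T_H^{(1)}&=\frac{0.00699}x+0.01197L+0.07882+0.0471x-0.0104x^2+0.0063x^3-0.002x^4.\end{aligned}\tag{22}$$

The omitted terms amount to about 0.001 or less. The massless fermions give

$$\begin{aligned}U_W&=2s_W^2uK+z(K-1)-\omega c_W(K-1-\ln c_W^2)+\frac{zK-\omega c_W^2(K-\ln c_W^2)}{1+c_W},\\U_H&=t_W^2\left[(c_W^2-s_W^2)uK-z(K-1)\right],\end{aligned}\tag{23}$$

with $K=5/3$ for $U^{(0)}$ and $K=55/12-4\zeta_3$ for $U^{(1)}$. Numerically,

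$$T_W=-0.083-0.518a,\qquad U_W=0.002-0.180a,$$
$$T_H=-0.0424+0.0995a,\qquad U_H=-0.0281+0.1387a.$$

We use $\alpha_s=0.113\pm0.005$, which spans the scales from $M_Z$ to $m_t$. The three-loop terms are then

$$\boxed{\begin{aligned}\delta\Delta_W^{(3)}&=-12.4\,\frac{\alpha_s}\pi\ \text{MeV}=-0.45\pm0.02\ \text{MeV},\\ \delta\Delta_H^{(3)}&=+4.24\,\frac{\alpha_s}\pi\ \text{MeV}=+0.15\pm0.01\ \text{MeV}.\end{aligned}}\tag{24}$$

**Two-Loop Terms –** With the inputs of [4], the $a^0$ parts of (9) and (10) give −3.32 MeV for the wino without the $(t,b)$ doublet, −1.49 MeV with it, and −1.24 MeV for the higgsino. The published values are −3.3, −1.5 and −1.2 MeV. This checks the normalization and the counterterms.

The bosonic two-loop terms are not new, and we evaluate them from eqs (38)–(43) of [4] at our inputs. In units of $N/8$, the $WW$, $\gamma\gamma$, $\gamma Z$, $ZZ$, vertex and weak-angle terms of $\Delta_W$ are 22.160, −1.380, −9.490, −13.238, 0.412 and 1.154. The $\gamma\gamma$, $\gamma Z$, $ZZ$ and vertex terms of $\Delta_H$ are −1.380, −3.382, 3.804 and 0.226.

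A light fermion mass also contributes linearly through $P_{\gamma\gamma}(0)$, adding $\alpha^2N_cQ_f^2m_f/4$ to both splittings. The sum, mainly from $c$, $b$ and $\tau$, is $0.07\pm0.02$ MeV, where the error allows for low-energy QCD. A similar shift was found in [6].

**TABLE 2.** The splittings for $M\to\infty$, in MeV.

| Contribution | $\Delta_W$ | $\Delta_H$ |
|---|---|---|
| One loop | 166.96 | 356.40 |
| Two loops, fermions | −1.44 | −1.25 |
| Two loops, bosons | −0.85 | −1.63 |
| Light fermion masses | +0.07 | +0.07 |
| **Three loops, $\alpha^2\alpha_s$** | **−0.45** | **+0.15** |
| Sum | 164.29 | 353.74 |

**Top Mass Scheme –** Replacing the pole mass in $T_W^{(0)}$ by the $\overline{\rm MS}$ mass $\bar m_t=163$ GeV lowers $\Delta_W$ by 0.32 MeV. This is the two-loop ambiguity.

At three loops the same change requires adding $\frac43\,m_t\,\partial T_W^{(0)}/\partial m_t$ to $T_W^{(1)}$. The top part of the three-loop term then becomes −0.03 MeV, against −0.33 MeV with the pole mass. The two schemes now differ by only 0.02 MeV.

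The remaining error is mainly of order $\alpha^3$. Taking $\alpha_2$ from the Fermi constant changes the two-loop terms by 6%, or 0.14 MeV for the wino and 0.18 MeV for the higgsino. We accordingly assign ±0.2 and ±0.3 MeV. As usual these are estimates rather than bounds.

## 5. FINITE LSP MASS :

**Wino –** The $1/M$ term of (10) follows from putting $\phi(m)\propto m^2$. The $P$ and $Q$ terms then sum to $-M_W^2R$, by the sum rule below (20), while the weak-angle term is $+M_W^2R$. So the fermion loops give no $1/M$ correction at either two or three loops.

The one-loop mass dependence in (4) is −0.09 MeV at 2.1 TeV and −0.05 MeV at 2.86 TeV. The fit to the full two-loop result in [7] shows that any further mass dependence in this range is below 0.1 MeV. Hence

$$\Delta m(\widetilde W)=164.2\pm0.2\ \text{MeV},\qquad M=2\text{–}3\ \text{TeV}.\tag{25}$$

**Higgsino –** The expansion $W(\tau)=2/\sqrt\tau-\frac34\sqrt\tau+\dots$ has no constant term. The $1/M$ correction therefore comes entirely from $k\sim M$, where

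$$D_{3B}\to g^2(k)\,g'^2(k)\,\frac{v_H^2/4+\Pi_{33}-\Pi_{3Q}}{k^4}$$

and $v_H$ is the Higgs vev. The massless parts cancel in $\Pi_{33}-\Pi_{3Q}$, and $\Pi_{33}(0)$ is absorbed in $M_Z^2$. What remains is $k^2[3(p_A-p_0)-5(p_V-p_0)]/(192\pi^2)$.

Put $\Lambda=\ln(k^2/m_t^2)$. By (5), the large-$k^2$ limit of $k^2(p_X-p_0)/m_t^2$ is given by (20) with $1/\epsilon\to\Lambda$ and $1/\epsilon^2\to\Lambda^2/2+\zeta_2$. Thus $k^4D_{3B}\to e^2M_Z^2(1+\alpha_2F/\pi)$, with

$$\begin{aligned}F={}&\frac{p_{ZZ}(-M_Z^2)}{c_W^2}+\frac49s_W^2\,p_V(0)-\left(\frac34+\frac{11}{12}t_W^2\right)p_0(k^2)\\&+\frac{m_t^2}{M_W^2}\left[1-\frac38\Lambda+a\left(\frac{21}{16}-\frac32\zeta_3-\frac{13}8\Lambda+\frac38\Lambda^2\right)\right].\end{aligned}\tag{26}$$

At order $a^0$ the leptons add $\frac14+\frac34t_W^2$ to the bracket multiplying $p_0$. The Mellin transform of (1) is

$$E[(k^2)^{-2-\delta}]=-\frac{3}{16\pi^2M^{1+2\delta}}\,\frac{\Gamma(1+\delta)\Gamma(1-2\delta)}{(1+2\delta)\Gamma(2-\delta)}.$$

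Expanding in δ, we must replace $\ln k^2$ by $\ln M^2+1$, and $\ln^2k^2$ by $(\ln M^2+1)^2+5+4\zeta_2$. Denoting the result by $\langle F\rangle$,

$$\delta\Delta_H\big|_{1/M}=-\frac{3\alpha\alpha_2M_Z^2}{4\pi^2M}\,\langle F\rangle.\tag{27}$$

At 1.1 TeV the prefactor is −0.157 MeV and $\langle F\rangle=3.85+27.3a$. This gives −0.61 MeV at two loops and −0.15 MeV at three loops.

The leading $1/M^2$ term follows from $J_V^{(0)}(-3)=-4\pi$ and $J_A^{(0)}(-3)=8\pi$. It is $\frac{11}{64}t_W^2\alpha_2^2m_t^3/M^2=0.26$ MeV. Adding the one-loop mass dependence of −13.30 MeV, we get

$$\Delta m(\widetilde H)=340\pm1.5\ \text{MeV},\qquad M=1.1\ \text{TeV}.\tag{28}$$

The error here is dominated by the two-loop $1/M$ terms without quarks or leptons, which we have not calculated. We estimate them from the bosonic running of $\alpha_2$ between $M_Z$ and $M$, which alone is worth 1.4 MeV. Our three-loop term thus does not reduce the overall error for the thermal higgsino.

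## 6. WINO & HIGGSINO TRACK SIGNALS AT CLIC :

The dominant width, for $\chi^\pm\to\chi^0\pi^\pm$, scales as $\Delta m^2\sqrt{\Delta m^2-m_\pi^2}$. Its logarithmic slope in Δm is 5.6 for the wino and 3.2 for the higgsino. The three-loop term therefore lengthens the wino lifetime by 1.5%.

For the 2.1 TeV wino of [1], the radiatively corrected decay length of [7] is 5.91 cm at Δm = 164.46 MeV. Rescaling to (25) gives

$$c\tau(\widetilde W^\pm)=5.96\pm0.04\ \text{cm},\tag{29}$$

and 5.95 cm at the thermal mass of 2.86 TeV. The error shown is that due to Δm. The hadronic uncertainty of the decay amplitude [7] is additional.

At a CM energy of 5 TeV, neglecting the photon recoil, a 2.1 TeV wino has $\beta\gamma=0.65$. Two tracks emitted at right angles to the beam both reach a radius $r$ with probability $\exp(-2r/\beta\gamma c\tau)$. This is 0.35 for the 2 cm radius considered in [1], where the lifetime range used there allowed 0.13–0.41. For $r=10$ cm it is 0.0055, and the three-loop term accounts for an 8% increase. The thermal wino itself needs a CM energy above 5.7 TeV.

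For the thermal higgsino, (28) gives a lifetime about 3% longer than the one-loop splitting of 343.1 MeV does, with an uncertainty of 1.4%.

## 7. CONCLUSION :

The $O(\alpha^2\alpha_s)$ mass splitting of a heavy electroweak multiplet is given for any mass by (9) and (10), and is evaluated in (21)–(24). For the wino it is larger than the previously quoted two-loop error. It removes the top-mass scheme ambiguity and leads to Δm = 164.2 ± 0.2 MeV, with a decay length just under 6 cm. For the higgsino the heavy-mass limit is now 353.7 ± 0.3 MeV, and the fermion-loop $1/M$ terms are known through three loops.

Further progress requires the $O(\alpha^3)$ terms for the wino and the bosonic two-loop $1/M$ terms for the higgsino. The one-loop Sommerfeld potential has a similar top-mass ambiguity [14]. The propagators (7) contain the terms needed to remove it, but we have not evaluated their effect on the relic density.
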